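\documentclass{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsthm, amsmath, amssymb, mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\WA}{\mathsf{WA}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Hu}{\mathsf{H}}
\newcommand{\Ithree}{\mathrm{I}_3}
\newcommand{\Tow}{\mathcal{T}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\rk}[1]{\lVert #1\rVert}
\newcommand{\rank}{\operatorname{rank}}

\title{On the Exact Strength of Wholeness Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the consistency strength and the $j$-free consequences of $\ZFC+\WA_n$ for every $n\ge 1$, of $\ZFC+\WA$, and of the extensions of $\ZFC+\WA_n$ by fragments of Induction. Each theory is conservative over a large cardinal schema that bounds from below the rank of the tree of finite approximations to an $\Ithree$-embedding. As a consequence, $\ZFC+\WA_{n+1}$ proves that every set belongs to a transitive model of $\ZFC+\WA_n$.
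\end{abstract}

\maketitle

\section{Introduction}

Corazza's Wholeness axiom $\WA$ \cite{Corazza2000} postulates an elementary embedding $j\colon V\to V$ with a critical point, and allows the symbol $j$ in Separation but not in Replacement. Hamkins \cite{Hamkins} introduced its fragments $\WA_n$, which have Separation only for $\Sigma^j_n$-formulas. All of them imply that there is a $k$-huge cardinal for each standard $k$. All of them hold in $(V_\lambda,\in,j)$ if $j\colon V_\lambda\to V_\lambda$ is an $\Ithree$-embedding; see \cite{Corazza2003} for a study of the gap between $\WA$ and $\Ithree$.

Two earlier results locate the fragments more closely. Taranovsky \cite{Taranovsky} showed that $\ZFC+\WA_0$ is equiconsistent with $\ZFC+\{\text{there is a $k$-huge cardinal}\mid k<\omega\}$. Jeon \cite{Jeon} showed that $\ZFC+\WA_{n+1}$ proves the consistency of $\ZFC+\WA_n$. More precisely, let
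\[
\W_{n,m}=\ZFC+\WA_n+\Sigma^j_{n+m}\text{-Induction},
\]
so that $\W_{n,0}$ is $\ZFC+\WA_n$ and $\W_{n+1,0}$ contains $\W_{n,1}$. Jeon's theorem is that $\W_{n,m+1}$ proves the consistency of $\W_{n,m}$. This separates the theories, but it does not tell us how strong they are or how far apart they lie.

In this paper we compute their strength exactly. For an inaccessible $\delta$, let $h(\delta)$ be the rank of the tree of finite approximations to an $\Ithree$-embedding in $V_\delta$. Finite values of $h(\delta)$ correspond to $k$-huge cardinals, and $h(\delta)=\infty$ means that there is an $\Ithree$-embedding in $V_\delta$. Thus $h$ continues the hierarchy of hugeness into the transfinite. Call an ordinal $\theta$ \emph{$\delta$-indivisible} if every tree of rank at least $\theta$, colored with fewer than $\delta$ colors, has a subtree of rank at least $\theta$ on which the color of a node depends only on its length. Let $G_\delta$ enumerate these ordinals, and let $G^n_\delta$ be its $n$th iterate. The function $G_\delta$ is purely combinatorial, and it starts with $G_\delta(k)=k$ for $k<\omega$ and $G_\delta(\omega)=\delta$.

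\begin{theorem*}[\ref{Thm:main}, \ref{Cor:full}]
For $n\ge 1$, $\ZFC+\WA_n$ is equiconsistent with
\[
\ZFC+\{\text{there is an inaccessible $\delta$ with } h(\delta)\ge G^n_\delta(\omega\cdot k)\mid k<\omega\}.
\]
If the $k$th axiom counts only approximations with a $\Sigma_k$-correct critical point, then the two theories prove exactly the same $j$-free sentences. The same holds for $\ZFC+\WA$ with the bounds $G^k_\delta(\omega)$.
\end{theorem*}

\begin{theorem*}[\ref{Cor:transitive}]
For $n\ge 0$, $\ZFC+\WA_{n+1}$ proves that every set belongs to a transitive model of $\ZFC+\WA_n$.
\end{theorem*}

\begin{theorem*}[\ref{Thm:induction}]
Let $2_0(\alpha)=\alpha$ and $2_{m+1}(\alpha)=2^{2_m(\alpha)}$, in ordinal arithmetic. For $(n,m)\neq(0,0)$, the first theorem holds for $\W_{n,m}$ with the bounds $G^n_\delta(2_m(\omega\cdot k))$.
\end{theorem*}

So a level of Induction is worth one exponentiation, and a level of Separation is worth one application of $G_\delta$. The excluded case $(0,0)$ is the subject of Taranovsky's theorem.

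Here is an outline of the argument. A Wholeness embedding is a branch through the tree of approximations whose proper initial segments are sets. We define the \emph{jump} of a tree. A node of the jump is a node of the original tree together with predictions of the colors of all later nodes on the branch. Taking the jump changes the rank from $G_\delta(\alpha)$ to $\alpha$, in the sense of Proposition \ref{Prop:jump}. It also corresponds to one level of Separation. In one direction, Separation collects the correct predictions into sets, so under $\WA_n$ the branch given by $j$ lifts through $n$ jumps, and the last tree cannot have small rank. In the other direction, a prediction decides an unbounded quantifier in advance, so a branch through the $n$th jump, built over a nonstandard model, gives a model of $\WA_n$.

Several ingredients come from earlier work. Trees of approximations are a standard tool for rank-into-rank axioms; see \cite{Dimonte}. The existence of indivisible ordinals rests on a form of a partition theorem of Komj\'ath and Shelah \cite[Theorem 1]{KS}. The constructions over nonstandard models are in the style of Kirby and Paris \cite{KirbyParis}. For Induction we use Gentzen's well-ordering proof \cite{Gentzen} and infinitary cut elimination \cite{Tait}; finitary cut-free proofs were applied to Wholeness in \cite{Jeon}.

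\section{Preliminaries}

Our metatheory is $\ZFC$. Numbers that index a theory, an axiom of a schema, or a class of formulas are standard. A theory in the heading of a statement is the theory in which we prove it, and the default is $\ZFC$. We write $C^{(k)}$ for the class of $\Sigma_k$-correct ordinals, that is, of $\lambda$ with $V_\lambda\prec_{\Sigma_k}V$.

\subsection{Definability with $j$}
A formula of the language $\{\in,j\}$ is $\Delta^j_0$ if its quantifiers are bounded by terms. Prefixing $n$ alternating unbounded quantifiers gives $\Sigma^j_n$ and $\Pi^j_n$. By pairing, $\Sigma^j_{n+1}$ is closed under $\land$, $\lor$ and $\exists$. Definitions of classes may use parameters, and $\Delta^j_n$ means both $\Sigma^j_n$ and $\Pi^j_n$.

$\WA_n$ consists of the schema $\phi(\vec x)\leftrightarrow\phi(j(\vec x))$ for $j$-free $\phi$, the existence of a critical point $\kappa$, and $\Sigma^j_n$-Separation. $\WA$ is the union of all $\WA_n$. Induction always means induction on $\omega$. Recall that $\Sigma^j_n$-Induction follows from $\Sigma^j_n$-Separation and is equivalent to $\Pi^j_n$-Induction \cite[\S2]{Jeon}.

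For $g\in\omega$, the $\Sigma^j_1$-formula $y=j^g(x)$ says that there is a sequence $x=x_0,\dots,x_g=y$ with $x_{l+1}=j(x_l)$ for $l<g$. Put $\kappa_g=j^g(\kappa)$. We need the following facts of Corazza \cite{Corazza2006}; see in particular 4.4, 8.4, 8.6 and 8.8 there, or the review in \cite[\S2]{Jeon}.

\begin{proposition}[$\W_{0,1}$]
The critical point $\kappa$ is inaccessible. For every set $a$, $j\res a$ is a set and is an elementary embedding from $(a,\in)$ to $(j(a),\in)$. The set $j^g(a)$ exists for every $g\in\omega$. The $\kappa_g$ are cofinal in the ordinals, and $V_{\kappa_g}\prec V$ holds as a schema. \qed
\end{proposition}

Let us draw some consequences in $\W_{0,1}$. Since $V_{\kappa_g}=j^g(V_\kappa)$, the function $g\mapsto V_{\kappa_g}$ is $\Sigma^j_1$. A $j$-free formula can be evaluated in any $V_{\kappa_g}$ that contains its arguments, so it is $\Delta^j_1$. Hence \emph{substituting total $\Sigma^j_{i+1}$-functions into a $j$-free formula gives a $\Delta^j_{i+1}$-relation}. We use this without further comment.

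Induction along the finite sequence $\langle j^l(x)\mid l\le g\rangle$ shows that $j^g$ preserves $j$-free formulas. For $A\subseteq V_\kappa$ we have $(V_\kappa,\in,A)\prec(V_{\kappa_1},\in,j(A))$, because $j$ is the identity on $V_\kappa$. Applying the maps $j^g$, we see that
\begin{equation}\label{Eq:chain}
\text{the structures $(V_{\kappa_g},\in,j^g(A))$, $g\in\omega$, form an elementary chain.}
\end{equation}
Let $A^*=\bigcup_g j^g(A)$. Then $A^*\cap V_{\kappa_g}=j^g(A)$, and $A^*$ is $\Delta^j_1$.

We have no Collection for formulas with $j$, so bounded quantifiers may raise complexity. The next lemma gets around this.

\begin{lemma}[$\W_{0,1}+\WA_i$]\label{Lem:pieces}
If $A$ is a $\Sigma^j_i$-class, then $g\mapsto A\cap V_{\kappa_g}$ is a total $\Sigma^j_{i+1}$-function on $\omega$.
\end{lemma}
\begin{proof}
We use induction on $i$ in the metatheory. Suppose that $A$ is defined by a $\Delta^j_0$-formula with $d$ occurrences of $j$ and parameters in $V_{\kappa_{g_0}}$. For arguments in $V_{\kappa_g}$, we may replace $j$ in the formula by the set $j\res V_{\kappa_{g+g_0+d}}$, which is a total $\Sigma^j_1$-function of $g$. This proves the case $i=0$.

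Now assume $\WA_{i+1}$, and let $A=\{x\mid\exists y\,(x,y)\notin B\}$ where $B$ is $\Sigma^j_i$. By the inductive hypothesis, the class
\[
R=\{(x,l)\mid l\in\omega\land x\in V_{\kappa_l}\land\exists y\in V_{\kappa_l}\ (x,y)\notin B\cap V_{\kappa_l}\}
\]
is $\Delta^j_{i+1}$. So $r_g=R\cap(V_{\kappa_g}\times\omega)$ is a set. The statement $r=r_g$ has the form $\forall z\,(z\in r\leftrightarrow\psi(z,g))$ with $\psi$ in $\Delta^j_{i+1}$, so it is $\Pi^j_{i+1}$. Since $A\cap V_{\kappa_g}$ is the domain of $r_g$, it is a total $\Sigma^j_{i+2}$-function of $g$.
\end{proof}

\subsection{Trees and towers}
A \emph{tree} is a set of finite sequences closed under initial segments. We write $|t|$ for the length of $t$, and $T/t=\{u\mid t\cat u\in T\}$. The \emph{rank} $\rk T$ is $-1$ if $T$ is empty and $\infty$ if $T$ has an infinite branch. Otherwise it is $\sup\{\rk{T/\langle x\rangle}+1\mid\langle x\rangle\in T\}$. The decreasing sequences from an ordinal $\theta$ form a tree of rank $\theta$. We use two standard facts.
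\begin{enumerate}
\item[(T1)] If $l<\omega$ and $\rk T\ge\alpha+l$, then $\rk{T/t}\ge\alpha$ for some $t\in T$ of length $l$.
\item[(T2)] If $\rk U\le\rk T$, then there is a map $U\to T$ that preserves length and inclusion.
\end{enumerate}

\begin{definition}
A \emph{tower} is a finite sequence $\langle e_l\mid l<L\rangle$ of elementary embeddings
\[
e_l\colon V_{\lambda_l+1}\to V_{\lambda_{l+1}+1},\qquad e_0\subseteq e_1\subseteq\cdots\subseteq e_{L-1},
\]
with critical point $\lambda_0$. For an inaccessible $\delta$ and a class $C$ of ordinals, the tree $\Tow(\delta,C)$ consists of the empty sequence and the towers in $V_\delta$ with $\lambda_0\in C$. We put $h(\delta,C)=\rk{\Tow(\delta,C)}$, and we omit $C$ when it is the class of all ordinals.
\end{definition}

In a tower, $e_l(\lambda_l)=\lambda_{l+1}$, the cardinal $\lambda_0$ is measurable, and $V_{\lambda_0}\prec V_{\lambda_1}$. Applying the embeddings in turn, we see that all $\lambda_l$ are inaccessible and that $V_{\lambda_0}\prec\cdots\prec V_{\lambda_L}$.

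For orientation, a $k$-huge embedding restricts to a tower of length $k$, and the critical point of a tower of length $k+2$ is $k$-huge. The infinite branches of $\Tow(\delta)$ correspond to the $\Ithree$-embeddings in $V_\delta$. If there are none, then $h(\delta)<\delta^+$.

\section{Jumps of trees}
In this section we work in $\ZFC$ and fix an inaccessible cardinal $\delta$.

\subsection{Indivisible ordinals}
\begin{definition}
A \emph{coloring} of a tree $T$ is a function $d$ on $T$ with fewer than $\delta$ values. Its \emph{fibers} are the trees
\[
T_s=\{t\in T\mid d(t\res l)=s(l)\text{ for all }l\le|t|\},
\]
where $s$ is an $\omega$-sequence. We call $T$ \emph{$\beta$-small} if it has a coloring whose fibers all have rank less than $\beta$. An ordinal $\theta$ is \emph{$\delta$-indivisible} if no tree of rank at least $\theta$ is $\theta$-small.
\end{definition}

If $T$ is $\beta$-small and $\rk U\le\rk T$, then $U$ is $\beta$-small, since we can pull the coloring back along a map given by (T2). The first assertion of the next lemma is essentially the theorem of Komj\'ath and Shelah \cite[Theorem 1]{KS}.

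\begin{lemma}\label{Lem:small}
For each ordinal $\beta$ there is an ordinal $F(\beta)$ such that the $\beta$-small trees are exactly the trees of rank less than $F(\beta)$. It is the least $\delta$-indivisible ordinal $\ge\beta$. Moreover, $F(\beta)\le\delta$ if $\beta<\delta$, and $F(\beta)<\delta^+$ if $\beta<\delta^+$.
\end{lemma}
\begin{proof}
For $\mu<\delta$, let $P_\mu$ be the set of pairs $(\sigma,f)$ with $\sigma\in\mu^{<\omega}$ and $f\colon\{s\in\mu^\omega\mid\sigma\subseteq s\}\to\beta$. Put $(\sigma',f')<(\sigma,f)$ if $\sigma\subsetneq\sigma'$ and $f'(s)<f(s)$ for all $s\supseteq\sigma'$. This order is well-founded: given an infinite descending sequence, evaluate its functions at the union of its first coordinates.

Suppose that $d\colon T\to\mu$ witnesses that $T$ is $\beta$-small. Send $t\in T$ to the pair consisting of $\langle d(t\res l)\mid l\le|t|\rangle$ and $s\mapsto\rk{T_s/t}$. Proper extensions go to smaller pairs, so $\rk T$ is less than the height of $P_\mu$. Hence $F(\beta)$ exists and is at most the supremum of these heights for $\mu<\delta$. The two bounds follow, because $P_\mu$ has size less than $\delta$ if $\beta<\delta$, and at most $\delta$ if $\beta<\delta^+$.

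Constant colorings show that $F(\beta)\ge\beta$. If $\beta\le\theta<F(\beta)$, then trees of rank $\theta$ are $\beta$-small, so $\theta$ is not indivisible. To see that $F(\beta)$ is indivisible, it suffices to show that every $F(\beta)$-small tree $T$ is $\beta$-small. Let $d\colon T\to\mu$ have fibers of rank less than $F(\beta)$. For each $s\in\mu^\omega$, choose a coloring $d_s$ witnessing that $T_s$ is $\beta$-small, and extend it to $T$ by a constant. By inaccessibility,
\[
t\mapsto\bigl(d(t),\langle d_s(t)\mid s\in\mu^\omega\rangle\bigr)
\]
has fewer than $\delta$ values. Each of its fibers is contained in a fiber of $d_s\res T_s$ for some $s$, so it has rank less than $\beta$.
\end{proof}

\begin{definition}
$G_\delta$ is the increasing enumeration of the $\delta$-indivisible ordinals.
\end{definition}

By Lemma \ref{Lem:small}, $G_\delta$ maps $\delta^+$ into $\delta^+$, and $G_\delta(\alpha)=F(\sup_{\gamma<\alpha}(G_\delta(\gamma)+1))$. Hence, for a nonempty tree $T$,
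\begin{equation}\label{Eq:drop}
\text{if $\rk T<G_\delta(\alpha)$, then $T$ has a coloring in which each fiber has rank $\le G_\delta(\gamma)$ for some $\gamma<\alpha$.}
\end{equation}
Finite ordinals are indivisible because every node lies in a fiber. A well-founded tree of size less than $\delta$ has an injective coloring, whose fibers are finite. Thus $G_\delta(k)=k$ for $k<\omega$, and $G_\delta(\omega)=F(\omega)=\delta$.

\subsection{The rank of a jump}
\begin{definition}
A \emph{rule} is a function $c\colon V_\delta\times V_\delta\to V_\delta$ such that each $c_p=c(p,\cdot)$ has fewer than $\delta$ values. Let $T\subseteq V_\delta$ be a tree. The \emph{jump} $T^c$ is the tree of all $q=\langle(x_l,s_l)\mid l<L\rangle\in V_\delta$ such that $\bar q=\langle x_l\mid l<L\rangle$ is in $T$, each $s_l$ is an $\omega$-sequence, and
\begin{equation}\label{Eq:predict}
s_l(r)=c_{(q\res l,\,x_l)}\bigl(\bar q\res(l+1+r)\bigr)\qquad\text{whenever }l+1+r\le L.
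\end{equation}
\end{definition}

In words, at step $l$ the rule selects a coloring, and $s_l$ predicts the colors of the current node and of all later nodes. The following proposition is the combinatorial core of the paper.

\begin{proposition}\label{Prop:jump}
Let $T\subseteq V_\delta$ be a nonempty tree.
\begin{enumerate}
\item If $\rk T\ge G_\delta(\alpha)$, then $\rk{T^c}\ge\alpha$ for every rule $c$.
\item If $\rk T\le G_\delta(\alpha)$, then $\rk{T^c}\le\alpha$ for some rule $c$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $q=\langle(x_l,s_l)\mid l<L\rangle\in T^c$, let $U_q$ be the tree of those $u\in T/\bar q$ that obey the predictions of $q$:
\[
s_l(r)=c_{(q\res l,\,x_l)}\bigl((\bar q\cat u)\res(l+1+r)\bigr)\qquad\text{whenever $l<L$ and $l+1+r\le L+|u|$.}
\]
Thus $U_\varnothing=T$. For $p=(q,x)$, let $W_p=U_q/\langle x\rangle$, and color it by $d_p(u)=c_p(\bar q\cat\langle x\rangle\cat u)$. For an $\omega$-sequence $s\in V_\delta$, the sequence $q'=q\cat\langle(x,s)\rangle$ is in $T^c$ exactly when the fiber $(W_p)_s$ is nonempty. In that case $U_{q'}=(W_p)_s$.

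(1) We show by induction on $\alpha$ that $\rk{U_q}\ge G_\delta(\alpha)$ implies $\rk{T^c/q}\ge\alpha$. Let $\gamma<\alpha$. By (T1), there is $p=(q,x)$ with $\rk{W_p}\ge G_\delta(\gamma)$. By indivisibility, some fiber $(W_p)_s$ has rank at least $G_\delta(\gamma)$. We may take $s$ with values in the range of $c_p$, so that $s\in V_\delta$. The inductive hypothesis gives $\rk{T^c/q'}\ge\gamma$ for $q'=q\cat\langle(x,s)\rangle$.

(2) We define $c_{(q,x)}$ by recursion on $|q|$. This is possible because $U_q$, and whether $q\in T^c$, depend only on the functions $c_{(q\res l,x_l)}$ for $l<|q|$. For $q\in T^c$, let $\gamma(q)$ be least with $\rk{U_q}\le G_\delta(\gamma(q))$. If $p=(q,x)$ and $W_p$ is nonempty, then $\rk{W_p}<G_\delta(\gamma(q))$. Take a coloring of $W_p$ as in \eqref{Eq:drop}, with values in an ordinal below $\delta$, and define $c_p$ so that $d_p$ is this coloring. Let all other values of $c$ be $0$. Then $\gamma(q')<\gamma(q)$ for each immediate successor $q'$ of $q$ in $T^c$, and $\gamma(\varnothing)\le\alpha$. So $\rk{T^c}\le\alpha$.
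\end{proof}

\subsection{Models from branches}
Fix a well-ordering $\lhd$ of $V_\delta$, and let $\mathfrak V=(V_\delta,\in,\lhd)$. The \emph{type rule} is
\[
c_p(t)=\{(\ulcorner\chi\urcorner,a)\mid a\in V_{\rank p}\text{ and }\mathfrak V\vDash\chi(a,t)\}.
\]
Let $T^{(n)}$ be the result of taking $n$ successive jumps of $T$ with this rule. By Proposition \ref{Prop:jump},
\begin{equation}\label{Eq:iterate}
h(\delta,C)\ge G^n_\delta(\alpha)\quad\text{implies}\quad\rk{\Tow(\delta,C)^{(n)}}\ge\alpha.
\end{equation}
We isolate the first-order properties of the nodes of this tree.

\begin{definition}
Let $M$ be a model of $\ZFC$, possibly ill-founded. A \emph{$0$-tower of $M$} is a tower in the sense of $M$. An \emph{$(i+1)$-tower of $M$} is an $M$-finite sequence $q=\langle(x_l,s_l)\mid l<L\rangle$ such that $\bar q$ is an $i$-tower of $M$, each $s_l$ is an $\omega$-sequence in $M$, and for every standard $\in$-formula $\chi$, $M$ satisfies
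\[
(\ulcorner\chi\urcorner,a)\in s_l(r)\leftrightarrow\chi\bigl(a,\bar q\res(l+1+r)\bigr)\qquad\text{for all $l+1+r\le L$ and $a\in V_{\lambda_l}$.}
\]
Here the $\lambda_l$ are the cardinals of the underlying $0$-tower. An \emph{$n$-branch of $M$} is a coherent family $b=\langle b\res l\mid l\in\omega^M\rangle$, where $b\res l$ is an $n$-tower of $M$ of length $l$. The family need not belong to $M$.
\end{definition}

The nodes of $\Tow(\delta,C)^{(i)}$ are $i$-towers of $V_\delta$, since $(q\res l,x_l)$ has rank above $\lambda_l$. Being an $i$-tower is expressed by a set of $\in$-formulas, so elementary embeddings preserve it.

An $n$-branch $b$ projects to $i$-branches $b^i$ for $i\le n$, and $b^0$ provides $e_l$ and $\lambda_l$ for all $l\in\omega^M$. Let $N_b=\bigcup_l V^M_{\lambda_l}$, with the membership relation of $M$, and let $j_b=\bigcup_l e_l$. Call a relation $R$ on $N_b$ \emph{$i$-local} if there are a standard $\in$-formula $\psi$ and a standard $d\ge1$ such that
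\begin{equation}\label{Eq:local}
R(\vec a)\iff M\vDash\psi\bigl(\vec a,b^i\res(l+d)\bigr)\qquad\text{for all $l\in\omega^M$ and $\vec a\in V^M_{\lambda_l}$.}
\end{equation}

\begin{proposition}\label{Prop:model}
Let $b$ be an $n$-branch of $M$. Then $(N_b,j_b)$ is a model of $\ZFC+\WA_n$ with critical point $\lambda_0$, and $V^M_{\lambda_0}\prec N_b$. Every relation defined in it by a parameter-free $\Sigma^j_n$- or $\Pi^j_n$-formula is $n$-local.
\end{proposition}
\begin{proof}
$N_b$ is the union of an elementary chain of models of $\ZFC$, and $e_l$ embeds the $l$th model elementarily into the next. So $N_b\vDash\ZFC$, $V^M_{\lambda_0}\prec N_b$, and $j_b$ is elementary with critical point $\lambda_0$.

We show by induction on $i\le n$ that $\Sigma^j_i$- and $\Pi^j_i$-relations are $i$-local. Consider a $\Delta^j_0$-formula with $d-1$ occurrences of $j$. For arguments in $V^M_{\lambda_l}$ we may replace $j$ by $e_{l+d-1}$, the last entry of $b^0\res(l+d)$. This proves the case $i=0$.

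Locality is preserved by negation. So let $i<n$, and let $R(\vec a,y)$ be $i$-local by $\psi$ and $d$. Let $\chi(\vec a,t)$ say that $\psi(\vec a,y,t)$ holds for some $y\in V_{\lambda_{|t|-d}}$. Here the cardinal is read off from $t$, and $\vec a$ is treated as a single tuple. Let $s_l$ be the prediction in the last entry of $b^{i+1}\res(l+1)$. For $\vec a\in V^M_{\lambda_l}$,
\begin{align*}
\exists y\in N_b\ R(\vec a,y)
&\iff M\vDash\chi\bigl(\vec a,b^i\res(l'+d)\bigr)\text{ for some $l'\ge l$ in $\omega^M$}\\
&\iff M\vDash\exists r\in\omega\,\bigl(r\ge d-1\land(\ulcorner\chi\urcorner,\vec a)\in s_l(r)\bigr).
\end{align*}
The last statement mentions only $\vec a$ and $b^{i+1}\res(l+1)$. Hence $\exists y\,R$ is $(i+1)$-local.

Finally, consider an instance of $\Sigma^j_n$-Separation whose parameters, including the set to be separated, lie in $V^M_{\lambda_l}$. By \eqref{Eq:local} and Separation in $M$, the required subset exists in $M$. It belongs to $V^M_{\lambda_l}$, hence to $N_b$.
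\end{proof}

\section{Measuring Wholeness}
We abbreviate the large cardinal axioms of the introduction as follows:
\[
\Hu_n(\alpha,C)\colon\quad\text{there is an inaccessible $\delta$ such that }h(\delta,C)\ge G^n_\delta(\alpha).
\]
Again we omit $C$ when it is the class of all ordinals. For an $\in$-sentence $\phi$, let $C_\phi=\{\lambda\mid V_\lambda\vDash\phi\}$.

\subsection{The strength of $\ZFC+\WA_n$}
We first work in $\W_{0,1}$ and apply the previous section with $\delta=\kappa$. A \emph{$\Sigma^j_i$-sequence} is a class function $b$ on $\omega$ such that each $b\res L$ is a set and $L\mapsto b\res L$ is $\Sigma^j_i$. For a tree $T\subseteq V_\kappa$, a \emph{$\Sigma^j_i$-path through $T^*$} is a $\Sigma^j_i$-sequence all of whose finite initial segments are in $T^*$.

\begin{lemma}[$\ZFC+\WA_i$, $i\ge1$]\label{Lem:lift}
Let $T\subseteq V_\kappa$ be a tree and $c$ a rule. If there is a $\Sigma^j_i$-path through $T^*$, then there is a $\Sigma^j_{i+1}$-path through $(T^c)^*$.
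\end{lemma}
\begin{proof}
Let $b$ be the given path. We attach the correct predictions to $b$. Since $\Sigma^j_{i+1}$-Induction is not available, we arrange that the recursion doing this is $j$-free.

The class $A=\{(p,l,z)\mid l\in\omega\land z=c^*(p,b\res l)\}$ is $\Sigma^j_i$. By Lemma \ref{Lem:pieces}, $g\mapsto A_g=A\cap V_{\kappa_g}$ is a total $\Sigma^j_{i+1}$-function. Let $p\in V_{\kappa_g}$. As $j^g(c)$ is a rule for $\kappa_g$, the range $X$ of $j^g(c)_p$ is an element of $V_{\kappa_g}$. By \eqref{Eq:chain}, $c^*(p,t)\in X$ for \emph{every} set $t$. Hence the whole sequence $\langle c^*(p,b\res l)\mid l\in\omega\rangle$ can be read off from $A_g$, and it is an element of $V_{\kappa_g}$.

Given $L$, choose $g$ with $b\res L\in V_{\kappa_g}$. Define $q_L=\langle(b(l),s_l)\mid l<L\rangle$ by recursion on $l$, putting
\[
s_l(r)=c^*\bigl((q_L\res l,b(l)),\,b\res(l+1+r)\bigr)\qquad(r\in\omega).
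\]
By the previous paragraph, this is a $j$-free recursion with the set parameters $b\res L$ and $A_g$, and it stays inside $V_{\kappa_g}$. Induction for $j$-free formulas shows that $q_L$ does not depend on $g$ and that the $q_L$ cohere. So $L\mapsto q_L$ is total and $\Sigma^j_{i+1}$. Finally, $b\res L\in j^g(T)$, and $q_L$ satisfies \eqref{Eq:predict} for $j^g(c)$. Thus $q_L\in j^g(T)^{j^g(c)}=j^g(T^c)$.
\end{proof}

\begin{proposition}[$\W_{0,1}+\WA_n$]\label{Prop:descent}
Let $\alpha<\kappa$, and let $C\subseteq\kappa$ satisfy $\kappa\in j(C)$. If $h(\kappa,C)\le G^n_\kappa(\alpha)$, then there is a strictly decreasing $\Sigma^j_{n+1}$-sequence of ordinals $\le\alpha$.
\end{proposition}
\begin{proof}
Let $T_0=\Tow(\kappa,C)$. The sequence $\langle j\res V_{\kappa_l+1}\mid l<L\rangle$ is a tower, and it has a $j$-free definition from $L$, $\kappa$ and $j\res V_{\kappa_L}$. By \eqref{Eq:chain} we have $\kappa\in j^{L+1}(C)$, so the tower belongs to $\Tow(\kappa_{L+1},j^{L+1}(C))=j^{L+1}(T_0)$. Thus there is a $\Sigma^j_1$-path through $T_0^*$.

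By Proposition \ref{Prop:jump}(2), there are trees $T_1,\dots,T_n$, each a jump of the preceding one, with $\rk{T_i}\le G^{n-i}_\kappa(\alpha)$. Applying Lemma \ref{Lem:lift} $n$ times gives a $\Sigma^j_{n+1}$-path $b$ through $T_n^*$. Let $\rho(t)=\rk{T_n/t}$ for $t\in T_n$. Each $j^g(\rho)$ maps $j^g(T_n)$ into $\alpha+1$ and decreases along proper extensions. So $f(l)=\rho^*(b\res l)$ is strictly decreasing. It is a $\Sigma^j_{n+1}$-sequence, because $f\res L$ is computed from $b\res L$ and $j^g(\rho)$ for any $g$ with $b\res L\in V_{\kappa_g}$.
\end{proof}

\begin{corollary}[$\ZFC+\WA_n$, $n\ge1$]\label{Cor:rank}
For each standard $k$: if $C\subseteq\kappa$ and $\kappa\in j(C)$, then $h(\kappa,C)>G^n_\kappa(\omega\cdot k)$.
\end{corollary}
\begin{proof}
Otherwise, take $f$ from Proposition \ref{Prop:descent} with $\alpha=\omega\cdot k$. If $f(l)\le\omega\cdot a+r$ with $r\in\omega$, then $f(l+r+1)<\omega\cdot a$, since $f\res(l+r+2)$ is a set and is strictly decreasing. After $k+1$ uses of this observation we reach an ordinal below $0$.
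\end{proof}

Conversely, these ranks suffice to build a model.

\begin{proposition}\label{Prop:consistent}
Let $\phi$ be an $\in$-sentence. If $\ZFC+\{\Hu_n(\omega\cdot k,C_\phi)\mid k<\omega\}$ is consistent, then so is $\ZFC+\WA_n+\phi$.
\end{proposition}
\begin{proof}
By compactness, there is a countable $K\vDash\ZFC$ that satisfies $\Hu_n(\omega\cdot k,C_\phi)$ for a nonstandard $k\in\omega^K$. In $K$, take a witness $\delta$ and let $S=\Tow(\delta,C_\phi)^{(n)}$. By \eqref{Eq:iterate}, $K\vDash\rk S\ge\omega\cdot k$.

Externally, choose a cofinal sequence $l_0<l_1<\cdots$ in $\omega^K$. Using (T1) in $K$, choose nodes $\varnothing=t_0\subseteq t_1\subseteq\cdots$ of $S$ such that, for each standard $i$,
\[
|t_{i+1}|\ge l_i\qquad\text{and}\qquad K\vDash\rk{S/t_i}\ge\omega\cdot(k-i).
\]
Their initial segments form an $n$-branch $b$ of $M=V^K_\delta$. By Proposition \ref{Prop:model}, $(N_b,j_b)\vDash\ZFC+\WA_n$. It satisfies $\phi$ because $V^M_{\lambda_0}$ does.
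\end{proof}

\begin{theorem}\label{Thm:main}
Let $n\ge1$.
\begin{enumerate}
\item $\ZFC+\WA_n$ and $\ZFC+\{\Hu_n(\omega\cdot k,C^{(k)})\mid k<\omega\}$ prove the same $\in$-sentences.
\item $\ZFC+\WA_n$ is equiconsistent with $\ZFC+\{\Hu_n(\omega\cdot k)\mid k<\omega\}$.
\item If $\ZFC+\WA_n$ is consistent, then it does not prove $\Hu_n(\omega^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Under $\WA_n$ we have $V_\kappa\prec V$, so $\kappa\in C^{(k)}\cap\kappa_1=j(C^{(k)}\cap\kappa)$. By Corollary \ref{Cor:rank}, $\ZFC+\WA_n$ proves both schemas.

(1) Suppose that $\phi$ is consistent with $\ZFC$ and the first schema. For all large $k$, $\ZFC+\phi$ proves $C^{(k)}\subseteq C_\phi$. So Proposition \ref{Prop:consistent} applies, and $\phi$ is consistent with $\ZFC+\WA_n$.

(2) Apply Proposition \ref{Prop:consistent} to a tautology.

(3) Suppose that $\ZFC+\WA_n$ proves $\Hu_n(\omega^2)$. Then it proves that $V_\kappa$ is a model of $\ZFC+\Hu_n(\omega^2)$, and hence of the schema in (2). Since (2) is a theorem of $\ZFC$, the theory proves its own consistency, so it is inconsistent.
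\end{proof}

\begin{corollary}\label{Cor:full}
$\ZFC+\WA$ proves the same $\in$-sentences as $\ZFC+\{\Hu_k(\omega,C^{(k)})\mid k<\omega\}$, and it is equiconsistent with $\ZFC+\{\Hu_k(\omega)\mid k<\omega\}$.
\end{corollary}
\begin{proof}
Take the union over $n$ in Theorem \ref{Thm:main}. For $k\ge 1$ we have $G^n_\delta(\omega)\le G^n_\delta(\omega\cdot k)\le G^n_\delta(\delta)=G^{n+1}_\delta(\omega)$, so the resulting schemas are equivalent to the stated ones.
\end{proof}

\subsection{Transitive models}
With one more jump, a single prediction describes an entire $n$-branch, and later predictions certify that the resulting model is well-founded.

\begin{theorem}\label{Thm:transitive}
Let $\delta$ be inaccessible with $h(\delta,C)\ge G^{n+1}_\delta(\omega\cdot2+1)$. Then $V_\delta$ contains a transitive model $(N,\in,j)$ of $\ZFC+\WA_n$ whose critical point $\lambda$ is in $C$ and satisfies $V_\lambda\prec N$.
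\end{theorem}
\begin{proof}
Let $S=\Tow(\delta,C)^{(n+1)}$. By \eqref{Eq:iterate}, there is $q\in S$ of length $1$ with $\rk{S/q}\ge\omega\cdot2$. Let $\lambda\in C$ be the critical point of its underlying tower. For each $l\ge1$, choose $q_l\in S$ of length $l$ extending $q$, and put $t_l=\bar q_l$. Each $t_l$ is an $n$-tower of $V_\delta$. The $t_l$ need not cohere. However, $t_l$ and $t_{l+1}\res l$ have the same type over $V_\lambda$ in $\mathfrak V$, namely the type predicted in $q$.

Let $M_l\prec\mathfrak V$ consist of the elements definable from $t_l$ and members of $V_\lambda$. For definable functions $\tau$ and $a\in V_\lambda$, put
\[
\pi_l(\tau(a,t_l))=\tau(a,t_{l+1}\res l).
\]
This defines an elementary embedding $\pi_l\colon M_l\to M_{l+1}$ that fixes $\lambda$ and every member of $V_\lambda$. Let $M$ be the direct limit. It is an $\omega$-model of $\ZFC$ of size $\lambda$. The images of the $t_l$ form an $n$-branch $b$ of $M$, and $V^M_{\lambda_0}$ is a copy of $V_\lambda$. Since $q$ determines all the types involved, the isomorphism type of $(M,b)$ does not depend on the choice of the $q_l$.

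We claim that $N_b$ is well-founded. It suffices to show, for each $g$, that the ordinals of $M$ below $\lambda_g$ are well-ordered. By (T1), there is $q'\supseteq q$ of length $g+1$ with $\rk{S/q'}\ge\omega$. By the previous paragraph, we may assume that $q_l\supseteq q'$ for all $l>g$. Let $\lambda'$ be the cardinal with index $g$ in the tower underlying $q'$. For $l>g$, the last prediction of $q'$ ensures that $t_l$ and $t_{l+1}\res l$ have the same type over $V_{\lambda'}$. So $\tau(a,t_l)=\xi<\lambda'$ implies $\tau(a,t_{l+1}\res l)=\xi$. That is, $\pi_l$ is the identity on $M_l\cap\lambda'$, and it also fixes $\lambda'$. The ordinals of $M$ below $\lambda_g$ are therefore isomorphic to $\bigcup_{l>g}(M_l\cap\lambda')$, which proves the claim.

By Proposition \ref{Prop:model}, the transitive collapse of $(N_b,j_b)$ is the desired model. It is in $V_\delta$ because it has size $\lambda$.
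\end{proof}

\begin{corollary}[$\ZFC+\WA_{n+1}$]\label{Cor:transitive}
Every set belongs to a transitive model of $\ZFC+\WA_n$. In particular, $\ZFC+\WA_n$ is consistent with $\in$-induction for all formulas with $j$.
\end{corollary}
\begin{proof}
For $a\in V_\kappa$, let $C=\{\lambda<\kappa\mid a\in V_\lambda\}$. Corollary \ref{Cor:rank} gives $h(\kappa,C)>G^{n+1}_\kappa(\omega\cdot3)$. By Theorem \ref{Thm:transitive}, $a$ belongs to a transitive model of $\ZFC+\WA_n$ that lies in $V_\kappa$. So the first assertion, which is $j$-free, holds in $V_\kappa$. Hence it holds in $V$.
\end{proof}

We cannot require these models to be of the form $V_\lambda$. Such a model satisfies all of $\WA$, so $\ZFC+\WA_{n+1}$ would prove its own consistency.

\subsection{The strength of $\Sigma^j_{n+m}$-Induction}
Fix $n\ge0$ and $m\ge1$. We adapt both halves of the proof of Theorem \ref{Thm:main} to $\W_{n,m}$. The first half needs only Gentzen's argument \cite{Gentzen}.

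\begin{lemma}[$\W_{n,m}$]\label{Lem:gentzen}
For each standard $k$, there is no strictly decreasing $\Sigma^j_{n+1}$-sequence of ordinals $\le2_m(\omega\cdot k)$.
\end{lemma}
\begin{proof}
Suppose that $f$ is one. Call a property of ordinals \emph{progressive} if it holds of $\beta$ whenever it holds of all $\xi<\beta$. Let $\phi_0(\beta)$ say that $\beta$ is not a value of $f$, and let
\[
\phi_{i+1}(\beta)\equiv\forall\gamma\,\bigl[\forall\xi<\gamma\ \phi_i(\xi)\to\forall\xi<\gamma+2^\beta\ \phi_i(\xi)\bigr].
\]
Then $\phi_i$ is $\Pi^j_{n+1+i}$, and $\phi_0$ is progressive. If $\phi_i$ is progressive, then so is $\phi_{i+1}$: the case $\beta=0$ is the assumption on $\phi_i$, at a successor we apply the hypothesis twice, and at a limit we use continuity. Taking $\gamma=0$, we see that $\phi_{i+1}(\beta)$ implies $\phi_i(\xi)$ for all $\xi\le2^\beta$.

Every nonempty $\Sigma^j_{n+m}$-class $Z$ of ordinals below $\omega^{k+1}$ has a least element. Indeed, write its members as $\omega^k\cdot a_k+\cdots+a_0$. The statement that some member has $a_k\le l$ is $\Sigma^j_{n+m}$ and monotone in $l$. So $\Pi^j_{n+m}$-Induction gives a least value of $a_k$. Fix that value, and minimize $a_{k-1},\dots,a_0$ in turn.

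It follows that $\phi_{m-1}$ holds of all ordinals $\le\omega^k=2^{\omega\cdot k}$. Hence $\phi_0$ holds of all ordinals $\le2_m(\omega\cdot k)$. But $\phi_0(f(0))$ is false.
\end{proof}

For the second half, we use an infinitary calculus for statements about a branch of a nonempty tree $S$. A \emph{formula of level $0$} is a pair $(l,A)$, where $A$ is a set of nodes of $S$ of length $l$. It asserts that the branch meets $A$, and its negation is obtained by taking the complement of $A$ among the nodes of length $l$. A \emph{formula of level $r+1$} is $\bigvee\Phi$ or $\bigwedge\Phi$ for a set $\Phi$ of formulas of level $r$. We negate these by de Morgan's laws.

For $t\in S$ and a finite set $\Gamma$ of formulas, we define $t\vdash^\alpha_r\Gamma$ by recursion on $\alpha$. It holds in each of the following cases, where $\vdash^{<\alpha}_r$ means $\vdash^\beta_r$ for some $\beta<\alpha$.
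\begin{itemize}
\item[(Ax)] Some $(l,A)\in\Gamma$ has $l\le|t|$ and $t\res l\in A$.
\item[(Ext)] For some $l\ge|t|$, every $u\in S$ of length $l$ extending $t$ has $u\vdash^{<\alpha}_r\Gamma$.
\item[($\bigvee$)] There is $\bigvee\Phi\in\Gamma$ such that $t\vdash^{<\alpha}_r\Gamma,\phi$ for some $\phi\in\Phi$.
\item[($\bigwedge$)] There is $\bigwedge\Phi\in\Gamma$ such that $t\vdash^{<\alpha}_r\Gamma,\phi$ for every $\phi\in\Phi$.
\item[(Cut)] For some $\phi$ of level at most $r$, both $t\vdash^{<\alpha}_r\Gamma,\phi$ and $t\vdash^{<\alpha}_r\Gamma,\lnot\phi$.
\end{itemize}

\begin{lemma}\label{Lem:cut}
If $\varnothing\vdash^\alpha_m\varnothing$, then $\rk S<\omega\cdot(2_m(\alpha)+1)$.
\end{lemma}
\begin{proof}
We eliminate cuts as in \cite{Tait}. Induction on $\alpha$ shows that $t\vdash^\alpha_r\Gamma$ persists when we extend $t$, enlarge $\Gamma$, or increase $\alpha$. (If the new node $t'$ is longer than the length $l$ in (Ext), use the premise for $t'\res l$.) Another induction gives inversion: $t\vdash^\alpha_r\Gamma,\bigwedge\Phi$ implies $t\vdash^\alpha_r\Gamma,\phi$ for each $\phi\in\Phi$.

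Let $\psi=\bigvee\Phi$ have level $r+1$. We claim that
\[
t\vdash^\alpha_r\Gamma,\lnot\psi\quad\text{and}\quad t\vdash^\beta_r\Gamma,\psi\qquad\text{imply}\qquad t\vdash^{\alpha+\beta}_r\Gamma.
\]
We use induction on $\beta$. If the second derivation ends with $(\bigvee)$ applied to $\psi$, then the inductive hypothesis gives $t\vdash^{\alpha+\beta'}_r\Gamma,\phi$ for some $\beta'<\beta$ and $\phi\in\Phi$. Inversion gives $t\vdash^\alpha_r\Gamma,\lnot\phi$, and we cut on $\phi$. Otherwise, we apply the inductive hypothesis to the premises, using persistence for the first derivation, and repeat the last rule.

We have $2^{\alpha_0}+2^{\alpha_1}\le2^\alpha$ for $\alpha_0,\alpha_1<\alpha$. So the claim and induction on $\alpha$ show that $t\vdash^\alpha_{r+1}\Gamma$ implies $t\vdash^{2^\alpha}_r\Gamma$. Thus the hypothesis of the lemma gives $\varnothing\vdash^{2_m(\alpha)}_0\varnothing$.

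Say that $t$ \emph{refutes} $(l,A)$ if $l\le|t|$ and $t\res l\notin A$. It remains to show, by induction on $\beta$, that if $\Gamma$ consists of level $0$ formulas refuted by $t$ and $t\vdash^\beta_0\Gamma$, then $\rk{S/t}<\omega\cdot(\beta+1)$. The last rule must be (Ext) or (Cut). In the case of a cut on $(l',A)$, each node of length at least $l'$ refutes either that formula or its negation. So in both cases, persistence and the inductive hypothesis give $l\ge|t|$ such that $\rk{S/u}<\omega\cdot\beta$ for all $u\in S$ of length $l$ extending $t$. By (T1), $\rk{S/t}<\omega\cdot\beta+\omega$.
\end{proof}

\begin{proposition}\label{Prop:consistentInd}
Let $\phi$ be an $\in$-sentence. If $\ZFC+\{\Hu_n(2_m(\omega\cdot k),C_\phi)\mid k<\omega\}$ is consistent, then so is $\W_{n,m}+\phi$.
\end{proposition}
\begin{proof}
As in Proposition \ref{Prop:consistent}, we obtain a countable $K\vDash\ZFC$, a nonstandard $k\in\omega^K$, and a tree $S=\Tow(\delta,C_\phi)^{(n)}$ of $K$ with $\rk S\ge2_m(\omega\cdot(k+2))$. Ranks, infinitary formulas and derivability are all taken in $K$. Since $2^{\omega\cdot\gamma}=\omega^\gamma$, we can write $2_m(\omega\cdot k)=\omega^{\gamma_k}$, where $\gamma_k$ is strictly increasing in $k\ge1$. Hence
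\[
\omega\cdot(2_m(\omega\cdot k)+1)\le\omega^{\gamma_k+2}\le2_m(\omega\cdot(k+2)).
\]
So Lemma \ref{Lem:cut} gives $\varnothing\nvdash^{\omega\cdot k}_m\varnothing$.

Externally, we build increasing sequences of nodes $t_i$ and $K$-finite sets $\Gamma_i$ of formulas of level at most $m$, for standard $i$, such that $t_i\nvdash^{\omega\cdot(k-i)}_m\Gamma_i$. We start with $t_0=\Gamma_0=\varnothing$. In passing from $i$ to $i+1$, we can perform any one of the following tasks:
\begin{enumerate}
\item given $l\in\omega^K$, make $|t_{i+1}|\ge l$;
\item given $\bigvee\Phi\in\Gamma_i$ and $\psi\in\Phi$, add $\psi$;
\item given $\bigwedge\Phi\in\Gamma_i$, add some $\psi\in\Phi$;
\item given a $K$-finite sequence $\langle\psi_x\mid x<L\rangle$ of level $m$ formulas, add one of $\psi_x$ and $\lnot\psi_x$ for each $x<L$.
\end{enumerate}
The first three are possible by (Ext), $(\bigvee)$ and $(\bigwedge)$. For the fourth, start from the height $\omega\cdot(k-i-1)+L$ and use (Cut) $L$ times, by induction inside $K$. As $K$ is countable, we can arrange that every task that arises is eventually performed.

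By (1), the $t_i$ determine an $n$-branch $b$ of $M=V^K_\delta$. As before, $(N_b,j_b)\vDash\ZFC+\WA_n+\phi$. Call $(l,A)$ \emph{true} if $b\res l\in A$, and extend truth externally to formulas of level at most $m$. Every member of $\bigcup_i\Gamma_i$ is false, by induction on the level: use (Ax) at level $0$, and (2) and (3) at higher levels. Consequently, for a sequence as in (4),
\begin{equation}\label{Eq:coded}
\{x<L\mid\psi_x\text{ is true}\}\text{ is a set of }K,
\end{equation}
because it equals $\{x<L\mid\lnot\psi_x\in\Gamma_i\}$ once the task has been performed.

Now consider a $\Sigma^j_{n+m}$-formula $\eta(x,a)$ with a parameter $a\in V^M_{\lambda_{l_0}}$. Write it as $\mathsf Q_1y_1\cdots\mathsf Q_my_m\,\theta(x,a,\vec y)$, where $\theta$ is $\Sigma^j_n$ or $\Pi^j_n$. By Proposition \ref{Prop:model}, $\theta$ is $n$-local, say with the constant $d$. Replace each quantifier over $y_i\in N_b$ by a quantifier over the pairs $(y_i,l_i)\in(V_\delta\times\omega)^K$, restricted by the condition $y_i\in V_{\lambda_{l_i}}$. Then move these conditions into the matrix.

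Fix $x\in\omega^K$ and such pairs, and let $l=\max(l_0,\dots,l_m)$. The node $b\res(l+d)$ decides the conditions. If one of them fails, then the value of the matrix does not depend on $\theta$. If all of them hold, then $b\res(l+d)$ decides $\theta$ by \eqref{Eq:local}. So the matrix is equivalent to a level $0$ formula, which $K$ defines uniformly from $x$ and the pairs. Reading the quantifiers as disjunctions and conjunctions, we get a sequence $\langle\psi_x\mid x\in\omega^K\rangle\in K$ of level $m$ formulas such that $\psi_x$ is true exactly when $(N_b,j_b)\vDash\eta(x,a)$. Induction for $\eta$ now follows from \eqref{Eq:coded} and induction in $K$.
\end{proof}

\begin{theorem}\label{Thm:induction}
Let $n,m\ge0$ with $(n,m)\ne(0,0)$.
\begin{enumerate}
\item $\W_{n,m}$ and $\ZFC+\{\Hu_n(2_m(\omega\cdot k),C^{(k)})\mid k<\omega\}$ prove the same $\in$-sentences.
\item $\W_{n,m}$ is equiconsistent with $\ZFC+\{\Hu_n(2_m(\omega\cdot k))\mid k<\omega\}$.
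\item If $\W_{n,m}$ is consistent, then it does not prove $\Hu_n(2_m(\omega^2))$.
\end{enumerate}
\end{theorem}
\begin{proof}
The case $m=0$ is Theorem \ref{Thm:main}. For $m\ge1$, Proposition \ref{Prop:descent} and Lemma \ref{Lem:gentzen} show that $\W_{n,m}$ proves both schemas, with $\delta=\kappa$. The rest of the proof of Theorem \ref{Thm:main} goes through with Proposition \ref{Prop:consistentInd} in place of Proposition \ref{Prop:consistent}.
\end{proof}

Since $2_m(\omega^2)=2_{m+1}(\omega\cdot2)$, the sentence in (3) is provable in $\W_{n,m+1}$. So for $(n,m)\neq(0,0)$, an explicit large cardinal axiom witnesses Jeon's separation of $\W_{n,m+1}$ from $\W_{n,m}$. All the ordinals $G^n_\delta(2_m(\omega\cdot k))$ lie below $G^n_\delta(\varepsilon_0)$, whereas $\WA_{n+1}$ already reaches beyond $G^{n+1}_\delta(\omega)=G^n_\delta(\delta)$.

\end{document}
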